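\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Hq{{\mathcal H}}
\def\F{{\mathcal F}}
\def\bks{{\rm\scriptscriptstyle BKS}}
\def\Ric{\operatorname{Ric}}
\def\dv{\operatorname{div}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\p{\partial}

\title{Flexibility and Rigidity of the BKS Pairing\\ between K\"ahler Quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The half-form corrected Blattner--Kostant--Sternberg (BKS) pairing maps are unitary and transitive for Fock spaces, for abelian varieties and for a family of K\"ahler polarizations of the cotangent bundle of a compact Lie group. We study them for arbitrary K\"ahler polarizations of a closed symplectic manifold.

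At finitely many levels they satisfy no constraint at all: every system of linear maps, the zero maps included, is the system of BKS pairing maps of Hamiltonian isotopic polarizations. At infinitely many levels there is a local obstruction to unitarity and transitivity, which we compute.

We deduce that the only non-constant paths of polarizations of a closed surface whose pairing maps are transitive up to scale are the linear ones on a torus. In any dimension, a K\"ahler polarization of positive Ricci curvature is not unitarily paired with any other nearby one. Unitarity also fails for Hitchin's polarizations of the smooth compact moduli spaces of stable bundles.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a closed, connected symplectic manifold of dimension $2n$, with Liouville form $\epsilon=\omega^n/n!$. Fix a Hermitian line bundle $L$ with a connection of curvature $-i\omega$, and a metaplectic structure. By a \emph{polarization} we mean a complex structure $J$ for which $(\omega,J)$ is K\"ahler. The metaplectic structure gives a square root $\delta_J$ of the canonical bundle of $J$, and the quantum Hilbert space at level $k=1/\hbar$ is
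\[
\Hq^k_J=H^0\big((M,J),\,L^k\otimes\delta_J\big).
\]
For sections written locally as $\sigma=\Phi\sqrt{\Omega}\in\Hq^k_J$ and $\sigma'=\Phi'\sqrt{\Omega'}\in\Hq^k_{J'}$, the BKS pairing is \cite{Wo}
\begin{equation}\label{bks}
\langle\sigma',\sigma\rangle^{\bks}=\int_M\overline{\Phi'}\,\Phi\,
\sqrt{\frac{\overline{\Omega'}\wedge\Omega}{c_n\,\epsilon}}\ \epsilon,
\qquad c_n=(2i)^n(-1)^{n(n-1)/2}.
\end{equation}
For $J'=J$ this is the inner product. In general it defines the pairing map $B^k_{J'J}:\Hq^k_J\to\Hq^k_{J'}$ through $\langle\sigma',B^k_{J'J}\sigma\rangle=\langle\sigma',\sigma\rangle^{\bks}$. If these maps are to identify the different quantizations of $M$, they should be unitary and \emph{transitive}:
\begin{equation}\label{trans}
B^k_{J_1J_2}\circ B^k_{J_2J_3}=B^k_{J_1J_3}.
\end{equation}

Both properties hold for linear polarizations of a vector space \cite{Wo,KW} and of a torus \cite{BMN}. Florentino, Matias, Mour\~ao and Nunes \cite{FMMN}, building on work of Hall \cite{Ha}, proved them for a path of non-linear polarizations of $T^*K$, where $K$ is a compact Lie group. They also identified the pairing maps with parallel transport for a connection of the kind introduced in \cite{AdPW}.

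The known counterexamples rest on explicit computations in the presence of symmetry. They include the Kepler problem \cite{Ra}, certain rays of toric polarizations \cite{KMN}, and cotangent bundles of symmetric spaces other than groups, where the connection is not projectively flat \cite{LS,Sz}. For general polarizations, Charles \cite{Ch} showed that half-form quantization is independent of $J$ to leading order as $k\to\infty$. See \cite{GM,FU} for the curvature over the space of all compatible almost complex structures. These results leave two questions. Does the pairing have any general property at a given level, such as non-degeneracy? And for which families of polarizations does the theorem of \cite{FMMN} hold?

We answer the first question in theorem \ref{flex}. Given a polarization $J$, a number $N$ and finitely many levels, one can move $J$ by $N$ Hamiltonian isotopies supported in a small ball so that the pairing maps between the resulting polarizations are \emph{any prescribed linear maps}. Two K\"ahler quantizations can therefore be orthogonal to each other, and at a fixed level unitarity carries no information about $M$.

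The second question must then be asked at infinitely many levels. In theorem \ref{cocycle} we compute the term of order $1/k$ in the failure of (\ref{trans}), for any three polarizations. It is an explicit local expression, and we draw two consequences from it.

In theorem \ref{ricci} we show that a polarization of positive Ricci curvature has a $C^2$ neighbourhood in which no other polarization is unitarily paired with it. If the Ricci curvature is only non-negative, or if the deformation is of the type used by Hitchin \cite{Hi}, then unitarity along a path forces the velocity $\dot J$ to be parallel, hence zero when $\pi_1(M)$ is finite. In particular, the theorem of \cite{FMMN} does not extend to the smooth compact phase spaces of Chern--Simons theory in genus at least two.

In theorem \ref{surf} we answer the second question completely for closed surfaces, with no assumption of curvature, symmetry or analyticity, and allowing scale factors in (\ref{trans}). The only non-constant paths that occur are the linear ones on a torus. We do not obtain the corresponding classification for $n\geq2$. There our rigidity results need the hypotheses just mentioned, and they concern unitarity without scale factors.

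\section{The BKS pairing at finitely many levels}\label{s2}

The flow of a time-dependent Hamiltonian lifts to $L$, by prequantization, and to the metaplectic structure. For an open set $U\subset M$, let $\mathcal G(U)$ be the group of lifted time-one maps of Hamiltonians with compact support in $U$. Each $\varphi\in\mathcal G(U)$ gives unitary isomorphisms $\varphi^*:\Hq^k_J\to\Hq^k_{\varphi^*J}$, which leave sections unchanged outside $U$.

\begin{theorem}\label{flex}
Let $J$ be a polarization and $U\subset M$ a non-empty open set. For $1\le j<l\le N$ and $1\le k\le k_0$, let $A^k_{jl}$ be an arbitrary endomorphism of $\Hq_J^k$. Then there are $\varphi_1,\dots,\varphi_N\in\mathcal G(U)$ such that the polarizations $J_j=\varphi_j^*J$ satisfy
\[
B^k_{J_jJ_l}=\varphi_j^*\circ A^k_{jl}\circ(\varphi_l^*)^{-1}\qquad\text{for all } j<l \text{ and } k\le k_0 .
\]
\end{theorem}

Let $V$ be the direct sum, over $j<l$ and $k\le k_0$, of the spaces of sesquilinear forms on $\Hq^k_J$. Define $\Delta:\mathcal G(U)^N\to V$ by
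\[
\Delta^k_{jl}(\sigma',\sigma)=\langle\varphi_j^*\sigma',\varphi_l^*\sigma\rangle^{\bks}-\langle\sigma',\sigma\rangle ,
\]
and let $S(U)$ be its image. The theorem says that $S(U)=V$. Since (\ref{bks}) is the integral of a local density,
\begin{equation}\label{add}
S(U_1)+S(U_2)\subset S(U_1\cup U_2)\qquad\text{if } U_1\cap U_2=\emptyset .
\end{equation}
We first establish an approximate version of the theorem.

\begin{lemma}\label{dense}
For every non-empty open set $U$, the set $S(U)$ is dense in $V$.
\end{lemma}

\begin{proof}
Take Darboux coordinates $z=q+ip$ centred at $x\in U$, in which $J(x)$ is the standard structure. Put $\rho=|z|^2/2$, and trivialize $L$ so that its connection is $d-i\lambda$, with $\lambda=\frac12(q\cdot dp-p\cdot dq)$.

A smooth function $\theta(\rho)$ supported near $\rho=0$ defines a twist $\tau_\theta(z)=e^{i\theta(\rho)}z$ in $\mathcal G(U)$, and $\tau_{\theta_1}\tau_{\theta_2}=\tau_{\theta_1+\theta_2}$. As $\tau_\theta^*\lambda=\lambda+\rho\theta'd\rho$, the twist acts on sections of $L^k$ by
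\[
\Phi\mapsto e^{ikf}\,\Phi\circ\tau_\theta,\qquad f(\rho)=-\rho\,\theta(\rho)-\int_\rho^\infty\theta .
\]
Its differential is a unitary map plus a map of rank at most one and norm $2|\rho\theta'|$. If $\Omega$ is a frame of the canonical bundle of $J$ which equals $dz_1\wedge\dots\wedge dz_n$ at $x$, it follows that
\begin{equation}\label{twist}
\frac{\overline\Omega\wedge\tau_\theta^*\Omega}{c_n\,\epsilon}=e^{in\theta}\,(1+i\rho\theta')\,\big(1+O(|z|)\big),
\end{equation}
uniformly in $\theta$. The square root in (\ref{bks}) is obtained by continuity along $\tau_{u\theta}$, $0\le u\le1$.

Choose $\chi\ge0$ supported in $[0,1]$, with $\chi=1$ on $[0,\frac14]$ and $\int_0^1\chi=\frac12$. Given $\vartheta\in\R^N$ and a small $R>0$, put
\[
\theta_j(\rho)=-4\pi\lfloor\vartheta_j/2\pi R\rfloor\,\chi(\rho/R).
\]
On the ball $\rho\le R/4$, the twist $\tau_{\theta_j}$ is the identity on $M$ and on half-forms, and it multiplies sections of $L^k$ by a constant which tends to $e^{ik\vartheta_j}$ as $R\to0$. By (\ref{twist}), $\Delta(\tau_{\theta_1},\dots,\tau_{\theta_N})=O(R^{n-1/2})$.

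Now fix an index $m$ and $t>0$, and add to $\theta_m$ the function
\[
\theta^\sharp(\rho)=R\,\chi(4\rho/R)\,\sin\big(t^2R^{-2n-2}\rho\big),
\]
which is supported in that ball. Both $\theta^\sharp$ and its function $f$ tend to zero uniformly. Up to a bounded error,
\[
\sqrt{1+i\rho\,(\theta^\sharp)'}=t\,R^{-n}\,\sqrt{(\rho/R)\,\chi(4\rho/R)}\ \sqrt{i\cos\big(t^2R^{-2n-2}\rho\big)} .
\]
The last factor is rapidly oscillating, and its mean is a positive real number. So the integral of this function over the ball tends to $ct$, for a constant $c>0$, while the integral of its modulus stays bounded.

Let $e^k_x(\sigma',\sigma)$ be the pointwise inner product at $x$. We conclude that, as $R\to 0$, $\Delta$ converges to $ct\,v(x,m,\vartheta)$, where
\[
v(x,m,\vartheta)^k_{jl}=
\begin{cases}e^{ik(\vartheta_l-\vartheta_j)}\,e^k_x&\text{if } m\in\{j,l\},\\ 0&\text{otherwise.}\end{cases}
\]
By (\ref{add}) and continuity in $x$, the closure of $S(U)$ contains the closed convex cone generated by these vectors.

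Suppose that $\ell$ is a complex linear functional on $V$ with $\re\ell\ge0$ on this cone. Then $\re\ell(v(x,m,\vartheta))$ is a non-negative trigonometric polynomial in $\vartheta$ with mean zero, so it vanishes. The characters $e^{\pm ik(\vartheta_l-\vartheta_j)}$ are distinct, so each component $\ell^k_{jl}$ annihilates $e^k_x$ for all $x\in U$. These forms span all sesquilinear forms on $\Hq^k_J$, because the products $\overline{\sigma_\alpha}\sigma_\beta$ of linearly independent holomorphic functions are linearly independent. Hence $\ell=0$, and the cone is $V$.
\end{proof}

\begin{proof}({\it of theorem \ref{flex}})
Let $d=\dim_\R V$, and choose disjoint non-empty open subsets $U_0,\dots,U_d$ of $U$. Every point of $S(U_\nu)$ is joined to $0$ by a smooth curve in $S(U_\nu)$, given by the isotopies. By lemma \ref{dense}, the velocity vectors of these curves span $V$. We can therefore pick one velocity vector for each $\nu=1,\dots,d$ so as to obtain a basis of $V$. By the inverse function theorem, $S(U_1)+\dots+S(U_d)$ contains a non-empty open set. Its sum with the dense set $S(U_0)$ is all of $V$, and (\ref{add}) finishes the proof.
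\end{proof}

\begin{corollary}
For any $J$ and $k_0$ there is a polarization $J'$, Hamiltonian isotopic to $J$, such that the BKS pairing between $\Hq^k_J$ and $\Hq^k_{J'}$ vanishes identically for all $1\le k\le k_0$.
\end{corollary}

\begin{proof}
Take $N=2$ and $A^k_{12}=0$, and pull back by $\varphi_1^{-1}$.
\end{proof}

\begin{remark}
Compactness was used only to make $V$ finite-dimensional. On $\C^n$ or on $T^*K$, the same proof prescribes the pairings on any finite-dimensional subspaces of the $\Hq^k_J$.
\end{remark}

\section{The first correction to transitivity}\label{s3}

We now fix the polarizations and let $k$ grow. We write $B_{12}$ for $B^k_{J_1J_2}$, so that $B_{12}^*=B_{21}$ and $B_{11}=1$.

\begin{definition}\label{def}
A pair $(J_1,J_2)$ is \emph{unitary to first order} if $\|B_{12}B_{21}-1\|=o(1/k)$ along an infinite set of levels. A triple $(J_1,J_2,J_3)$ is \emph{projectively transitive to first order} if there are scalars $c(k)$ such that $\|B_{12}B_{23}-c(k)B_{13}\|=o(1/k)$ along an infinite set of levels.
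\end{definition}

Exact unitarity, or exact transitivity up to scale, at infinitely many levels is a special case.

\subsection{The obstruction in Darboux coordinates}

Take a Darboux chart, with $\omega=\sum dq_j\wedge dp_j$, and trivialize $L$ so that its connection is $d+ip\cdot dq$. A polarization $J$ is described by a symmetric matrix $Z(q,p)$ with $\im Z>0$. The bundle $T^{0,1}$ is spanned by the vector fields
\[
X_j=\p_{q_j}+Z_{jl}\,\p_{p_l},
\]
which commute because $J$ is integrable. Repeated indices are summed. Put $a_j=\dv X_j=\p_{p_l}Z_{jl}$. The $(n,0)$-form $\Omega_Z=\bigwedge_j(dp_j-Z_{jl}dq_l)$ has Lie derivative $a_j\Omega_Z$ along $X_j$. Thus $\Phi\sqrt{\Omega_Z}$ is holomorphic if and only if
\begin{equation}\label{pol}
\big(X_j+ikp_j+\tfrac12a_j\big)\Phi=0,\qquad j=1,\dots,n .
\end{equation}

Let $J'$ be a second polarization, with matrix $Z'$. Put $W=\overline{Z'}$, and define $X'_j$ and $b_j$ from $W$ as $X_j$ and $a_j$ were defined from $Z$. Let
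\[
Y=Z-W,\quad C_{hjl}=X_lZ_{hj}-X'_lW_{hj},\quad E_{hjlm}=X_mX_lZ_{hj}-X'_mX'_lW_{hj}.
\]
These are symmetric in all indices, and we raise indices with $Y^{-1}=(Y^{hj})$. In the frames $\sqrt{\Omega_{Z'}}$ and $\sqrt{\Omega_Z}$, the square root in (\ref{bks}) is the principal branch of $\det(Y/2i)^{1/2}$. Define $\F_{J'J}=\F(Z,W)$ by
\begin{equation}\label{F}
\begin{split}
\F={}&\tfrac1{12}C_{hjl}C^{hjl}+\tfrac18Y^{hj}\big(a_h+b_h-C_{hl}{}^{l}\big)\big(a_j+b_j-C_{jm}{}^{m}\big)\\
&-\tfrac18Y^{hj}Y^{lm}E_{hjlm}+\tfrac14Y^{hj}\big(X_ha_j+X'_hb_j\big).
\end{split}
\end{equation}

\begin{theorem}\label{cocycle}
Let $J_1,J_2,J_3$ be polarizations, and in a Darboux chart put
\[
\mathcal C_{123}=\F_{12}+\F_{23}-\F_{22}-\F_{13}.
\]
For every point $x$ of the chart there are $\sigma_1\in\Hq^k_{J_1}$ and $\sigma_3\in\Hq^k_{J_3}$, of norm $1+O(1/k)$, such that $\langle\sigma_1,B_{13}\sigma_3\rangle=1+O(1/k)$ and
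\[
\langle\sigma_1,(B_{12}B_{23}-B_{13})\sigma_3\rangle=\frac ik\,\mathcal C_{123}(x)+O(k^{-3/2}).
\]
Consequently, $\mathcal C_{123}$ is constant if the triple is projectively transitive to first order, and $\mathcal C_{121}=0$ if $(J_1,J_2)$ is unitary to first order.
\end{theorem}

The proof is given at the end of the next subsection.

\subsection{Polarized sections localized at a point}

Centre the chart at $x$ and replace $Z$ by its Taylor series. By the formal Frobenius theorem, the system $\p_{q_j}p_l=Z_{jl}(q,p)$, $p(0)=\lambda$, has a unique solution in $\C[[q,\lambda]]$. As $Z$ is symmetric, it has the form $p=\p_qS_\lambda(q)$, with $S_\lambda(0)=0$. Solving for $\lambda$ gives series $\lambda(q,p)$ annihilated by the $X_j$. By Liouville's formula, $A_\lambda(q)=(\det\p_q\p_\lambda S)^{1/2}$ satisfies $\p_{q_j}\log A_\lambda=a_j/2$. Hence
\begin{equation}\label{kernel}
e^{ik(S_\lambda(y)-S_\lambda(q))}\,A_\lambda(y)/A_\lambda(q),\qquad\lambda=\lambda(q,p),
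\end{equation}
is a formal solution of (\ref{pol}), depending on a parameter $y$. After replacing $(q,p,y)$ by $k^{-1/2}(q,p,y)$, it becomes
\[
e^{ip\cdot(y-q)+\frac i2(y-q)\cdot Z(x)(y-q)}\sum_{j\ge0}k^{-j/2}P_j(q,p,y),
\]
with polynomials $P_j$ and $P_0=1$. Integrating the $j$-th term against a Schwartz function $u(y)$ on $\R^n$ gives a Schwartz function $T_ju$ on $\R^{2n}$. Up to a constant, $T_0$ is the Bargmann transform onto the Fock space of $J(x)$.

Let $\gamma=(2\pi)^n\pi^{n/2}$ and let $\chi$ be a cutoff function equal to $1$ near $x$. The section
\begin{equation}\label{trial}
\gamma^{-1/2}k^{n/2}\,\chi\cdot\sum_{j=0}^2k^{-j/2}\,(T_ju)(\sqrt k\,q,\sqrt k\,p)\,\sqrt{\Omega_Z}
\end{equation}
satisfies (\ref{pol}) up to $O(1/k)$ in $L^2$. By the Kodaira--Nakano inequality, the non-zero eigenvalues of $\bar\p^*\bar\p$ are at least $ck$ for large $k$, with $c>0$. So (\ref{trial}) is within $O(k^{-3/2})$ of its projection to $\Hq^k_J$, which we call $\sigma_J(u)$.

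\begin{lemma}\label{gram}
For Schwartz functions $u,v$,
\[
\langle\sigma_{J'}(v),\sigma_J(u)\rangle^{\bks}=\Big(1+\frac ik\,\F_{J'J}(x)\Big)\langle v,u\rangle_{L^2(\R^n)}+O(k^{-3/2}).
\]
\end{lemma}

\begin{proof}
Insert (\ref{trial}) in (\ref{bks}) and rescale. The result is
\[
\gamma^{-1}\sum_{j=0}^2k^{-j/2}\langle v,N_ju\rangle+O(k^{-3/2}).
\]
In the kernel $N_j(y',y)$, the integral over $p$ gives derivatives of $\delta(y-y')$, and the integral over $q$ is a convergent Gaussian one. So $N_j$ is a differential operator with polynomial coefficients, and $N_0=\gamma$.

We determine the $N_j$ from their action on the exponentials $e^{-i\eta\cdot y}$. Undoing the rescaling, their total symbol is the formal stationary phase expansion, at $q=y=y'$ and $p=\eta$, of
\[
\nu(y',\eta)=\int e^{ik\Theta}\,\frac{A_\lambda(y)\,A'_{\lambda'}(y')}{A_\lambda(q)\,A'_{\lambda'}(q)}\,(\det Y)^{1/2}\,dq\,dp\,dy,
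\]
\[
\Theta=S_\lambda(y)-S_\lambda(q)+S'_{\lambda'}(q)-S'_{\lambda'}(y')-\eta\cdot(y-y').
\]
Here $S',A',\lambda'$ are built from $W$. We omit overall constants and powers of $k$, since $N_0$ is known. Such expansions obey the rules of change of variables and of iterated integration. Indeed, these rules are identities between rational functions of finitely many Taylor coefficients, and they hold for real non-degenerate phases \cite[\S7.7]{Ho}.

Take $(\lambda,\lambda')$ as variables in place of $(q,p)$. From $dp-Z\,dq=\p_q\p_\lambda S\,d\lambda$ and its analogue for $W$, we get $\det Y\,dq\,dp=\pm A^2A'^2\,d\lambda\,d\lambda'$. The factors of the integrand which involve $q$ then combine to
\begin{equation}\label{lead}
e^{-ik\phi(q)}\,g(q)\,(\det Y)^{-1/2},\qquad\phi=S_\lambda-S'_{\lambda'},\quad g=A_\lambda A'_{\lambda'} .
\end{equation}
The point $q$ is the critical point of $\phi$. There the second, third and fourth derivatives of $\phi$ are $Y$, $C$ and $E$. The first and second derivatives of $\log g$ are $\frac12(a_j+b_j)$ and $\frac12(X_ha_j+X'_hb_j)$. Thus (\ref{lead}) is the leading term of $\int e^{-ik\phi(w)}g(w)\,dw$, and the standard formula for the next term gives the relative correction $\F/(ik)$, with $\F$ as in (\ref{F}). Therefore $\nu$ equals $1+\frac ik\F(y',\eta)+O(k^{-2})$ times
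\[
\int e^{ik(S'_{\lambda'}(w)-S'_{\lambda'}(y'))}A'_{\lambda'}(w)A'_{\lambda'}(y')\,I(w)\,dw\,d\lambda',
\]
where
\[
I(w)=\int e^{ik(S_\lambda(y)-S_\lambda(w))}A_\lambda(y)A_\lambda(w)\,e^{-ik\eta\cdot(y-y')}\,dy\,d\lambda .
\]

Write $S_\lambda(y)-S_\lambda(w)=\xi\cdot(y-w)$, where $\xi$ is the mean of $\p_qS_\lambda$ on the segment $[w,y]$, and use $\xi$ as a variable in place of $\lambda$. The new amplitude is symmetric in $(y,w)$ and equals $1$ for $y=w$, so it is $1+O(|y-w|^2)$. Two integrations by parts in $\xi$ give $I(w)=e^{-ik\eta\cdot(w-y')}(1+O(k^{-2}))$. The same argument applies to the integral over $(w,\lambda')$. Hence $\nu=1+\frac ik\F(y',\eta)+O(k^{-2})$. After rescaling, this says that $N_1=0$ and $N_2=i\gamma\F(x)$.
\end{proof}

\begin{lemma}\label{image}
We have $\|B^k_{J'J}\,\sigma_J(u)-\sigma_{J'}(u)\|=O(1/k)$.
\end{lemma}

\begin{proof}
Call a sequence of sections \emph{localized} if, up to $O(1/k)$ in $L^2$, it is given in the chart by $k^{n/2}\chi\cdot(f_0+k^{-1/2}f_1)(\sqrt k\,q,\sqrt k\,p)$, with $f_0,f_1$ Schwartz functions. This notion does not depend on the coordinates centred at $x$, nor on the unitary frame of $L$, provided that its connection form vanishes at $x$.

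We use the expansion of the Bergman kernel of \cite{DLM}, \cite[\S\S4.1--4.2]{MM}. The kernel is $O(k^{-\infty})$ away from the diagonal. In rescaled normal coordinates $\xi,\xi'$ at $x$, it has an expansion in powers of $k^{-1/2}$ whose coefficients are polynomials times the Fock kernel. The remainder after $m$ terms is $O\big(k^{-m/2}(1+|\xi|+|\xi'|)^{m'}e^{-c|\xi-\xi'|}\big)+O(k^{-\infty})$, for some $m'$ and $c>0$. Hence the Bergman projector preserves localized sequences.

Now $B^k_{J'J}$ is a smooth bundle map $\delta_J\to\delta_{J'}$ followed by the Bergman projector. So the difference in the statement is localized. It is also holomorphic, so the first non-zero function among its coefficients $f_0,f_1$ would belong to the Fock space of $J'(x)$. By lemma \ref{gram}, the inner product of the difference with any $\sigma_{J'}(v)$ is $O(1/k)$. That coefficient would then be orthogonal to the Bargmann transforms of all Schwartz functions, which are dense in the Fock space. Hence $f_0=f_1=0$.
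\end{proof}

\begin{proof}({\it of theorem \ref{cocycle}})
Take $\sigma_j=\sigma_{J_j}(u)$ with $\|u\|=1$. By lemma \ref{image},
\[
\langle B_{21}\sigma_1-\sigma_2,\,B_{23}\sigma_3-\sigma_2\rangle=O(k^{-2}).
\]
Expanding,
\[
\langle\sigma_1,B_{12}B_{23}\sigma_3\rangle=\langle\sigma_1,\sigma_2\rangle^{\bks}+\langle\sigma_2,\sigma_3\rangle^{\bks}-\langle\sigma_2,\sigma_2\rangle+O(k^{-2}),
\]
and lemma \ref{gram} gives the formula. If the triple is projectively transitive to first order, it follows that $k(c(k)-1)\to i\,\mathcal C_{123}(x)$ for every $x$. Unitarity is the case $J_3=J_1$, $c(k)=1$.
\end{proof}

\section{Rigidity of the BKS pairing}\label{s4}

\subsection{Unitarity and the Ricci curvature}

Fix a polarization $J$. Any other polarization $J'$ has $T^{0,1}_{J'}=\{v+\mu v\}$ for a map $\mu:T^{0,1}_J\to T^{1,0}_J$. We encode $J'$ by the symmetric tensor $G(v,v')=\omega(v,\mu v')$, which is a section of $S^2(T_J^{0,1})^*\cong S^2T_J^{1,0}$.

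Let $\nabla'$ and $\nabla''$ be the $(1,0)$ and $(0,1)$ parts of the Levi-Civita connection of $J$. At a point where $\omega=\frac i2\sum dw_j\wedge d\bar w_j$, we take the $\p/\p w_j$ to be orthonormal. We write the Ricci form as $i\,r_{m\bar j}\,dw_m\wedge d\bar w_j$ and put $\Ric(G,G)=r_{m\bar j}G_{hm}\overline{G_{hj}}$. Bochner's formula reads
\begin{equation}\label{bochner}
\|\nabla'G\|^2=\|\nabla''G\|^2+2\int_M\Ric(G,G)\,\epsilon .
\end{equation}

\begin{proposition}\label{second}
If $(J,J')$ is unitary to first order and $\|G\|_{C^2}$ is small, then
\[
\tfrac13\|\nabla''G\|^2+\int_M\Ric(G,G)\,\epsilon=O\big(\|G\|_{C^2}\|G\|^2_{H^1}\big),
\]
with a constant depending only on $(M,\omega,J)$.
\end{proposition}

\begin{proof}
At $x\in M$, take K\"ahler normal coordinates $w$, so that $\omega=\frac i2\p\bar\p\big(|w|^2+\psi+O(|w|^5)\big)$ with $\psi$ a polynomial of bidegree $(2,2)$. Then $r_{m\bar j}=-\psi_{l\bar lm\bar j}$. By Moser's argument there are Darboux coordinates
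\[
z_j=q_j+ip_j=w_j+\tfrac12\psi_{\bar j}+O(|w|^4).
\]
These charts can be chosen with bounds uniform in $x$. In such a chart, $T^{0,1}_J$ is spanned by $e_j=\bar\p_j+\frac12\psi_{\bar j\bar l}\,\p_l+O(|z|^3)$, and the matrix of $J$ is
\[
Z^0=i\,\mathrm{Id}+Q+O(|z|^3),\qquad Q_{jl}=-i\psi_{\bar j\bar l}.
\]
Note that $Q$ is a holomorphic quadratic polynomial in $z$.

Let $Z^0+\nu$ be the matrix of $J'$. By theorem \ref{cocycle},
\begin{equation}\label{four}
\F(Z^0+\nu,\bar Z^0+\bar\nu)-\F(Z^0+\nu,\bar Z^0)-\F(Z^0,\bar Z^0+\bar\nu)+\F(Z^0,\bar Z^0)=0 .
\end{equation}
Each term of $\F$ contains two derivatives, and $dZ^0(x)=0$. So the value of (\ref{four}) at $x$ equals its part bilinear in $(\nu,\bar\nu)$, up to
\begin{equation}\label{err}
O\big(|\nu|^3+|\nu|\,|d\nu|^2+|\nu|^2|d^2\nu|\big).
\end{equation}
We compute modulo such errors. Put $\kappa=1/2i$. For $\nu=0$ we have, at $x$,
\[
Y^{-1}=\kappa\,\mathrm{Id},\qquad X_j=2\bar\p_j,\qquad X'_j=2\p_j,\qquad \p_{p_j}=\kappa(X_j-X'_j).
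\]

Let $T_{hjl}=\bar\p_l\nu_{hj}$, which is symmetric up to $O(|\nu||d\nu|)$, and let $d_j=\p_l\nu_{jl}$. To first order, $C=2(T-\bar T)$ and $a_j+b_j-C_{jm}{}^m=2\kappa(\bar d_j-d_j)$. So the first line of (\ref{F}) contributes
\[
-\kappa^3\big(\tfrac23|T|^2+|d|^2\big).
\]

In the second line of (\ref{F}), the terms with derivatives of $Z$ depend on $W$ only through $Y^{-1}$. Their variation with respect to $W$ is
\[
\tfrac14(Y^{-1}\bar\nu\,Y^{-1})^{hj}\,\big[X_h\p_{p_l}Z_{jl}-Y^{lm}X_hX_mZ_{jl}\big].
\]
We have $\p_{p_l}-Y^{lm}X_m=-Y^{lm}X'_m$. So, up to terms quadratic in $dZ$, the bracket is $-Y^{lm}\operatorname{Hess}Z_{jl}(X_h,X'_m)$. This vanishes for $Z=Z^0$, because $Q$ is holomorphic. For $Z=Z^0+\nu$ we have $X_h=2\bar\p_h+\nu_{hm}\p_{p_m}$, and the linear part of the bracket is
\[
-\kappa\big(4\,\bar\p_h\p_l\nu_{jl}-4\kappa\,\nu_{hm}\p_m\p_lQ_{jl}\big)=-\kappa\big(4\,\bar\p_h\p_l\nu_{jl}-2\,r_{m\bar j}\,\nu_{hm}\big).
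\]
After division by $\kappa^3$, the terms with derivatives of $W$ give the complex conjugate contribution. Hence (\ref{four}) becomes
\begin{equation}\label{pt}
-\tfrac23|T|^2-|d|^2-2\re\big(\overline{\nu_{hj}}\,\bar\p_h\p_l\nu_{jl}\big)+r_{m\bar j}\,\nu_{hm}\overline{\nu_{hj}}=0
\end{equation}
modulo (\ref{err}).

It remains to write this covariantly. Up to terms quadratic in $\nu$, the $\nu_{jl}$ are the components of $G$ in the frame $X_j$ of $J$, and $X_j=2(\delta_{jl}-\frac i2Q_{jl})e_l+O(|z|^3)$. Since $Q$ is holomorphic and quadratic, the derivatives in (\ref{pt}) are unchanged if we use the frame $2e_j$ instead. The connection matrix of that frame has linear part $\frac12(\psi_{l\bar j\bar m}d\bar z_m-\psi_{lm\bar j}dz_m)$, which annihilates the radial vector field. So at $x$, first and second partial derivatives are symmetrized covariant derivatives. With $(\dv G)_j=\nabla'_lG_{jl}$, the left side of (\ref{pt}) is
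\[
-\tfrac23|\nabla''G|^2-|\dv G|^2-\re\big(\overline{G_{hj}}\,(\nabla''_h\nabla'_l+\nabla'_l\nabla''_h)G_{jl}\big)+\Ric(G,G).
\]
Integrate over $M$. By parts, and by the symmetry of $T$, the third term gives $\|\dv G\|^2+\|\nabla''G\|^2$ up to the allowed error. The proposition follows.
\end{proof}

Following \cite{AGL}, a path $J_s$ is called \emph{rigid} at $s=0$ if the section of $S^2T^{1,0}$ which corresponds to $\dot J_0$ is holomorphic.

\begin{theorem}\label{ricci}
\begin{itemize}
\item[(a)] A polarization $J$ with positive Ricci curvature has a $C^2$ neighbourhood in which $(J,J')$ is unitary to first order only for $J'=J$.
\item[(b)] Let $J_s$ be a smooth path of polarizations such that $(J_0,J_s)$ is unitary to first order for a sequence of non-zero $s\to0$. Suppose that $J_0$ has non-negative Ricci curvature, or that the path is rigid at $s=0$. Then $\dot J_0$ is parallel, and it vanishes if $\pi_1(M)$ is finite.
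\end{itemize}
\end{theorem}

\begin{proof}
In (a), formula (\ref{bochner}) shows that the left side in proposition \ref{second} is at least $c\|G\|^2_{H^1}$, with $c>0$. So $G=0$ when $\|G\|_{C^2}$ is small.

In (b), write $G_s=sG+O(s^2)$, divide the estimate by $s^2$ and let $s\to0$. This gives
\[
\tfrac13\|\nabla''G\|^2+\int_M\Ric(G,G)\,\epsilon=0 .
\]
Under either hypothesis both terms vanish, and then $\nabla'G=0$ by (\ref{bochner}). So $\dot J_0$ is parallel.

The endomorphism $\dot J_0$ is symmetric and anticommutes with $J_0$. If it has an eigenvalue $t\ne0$, the eigenbundles $E_t$ and $E_{-t}=J_0E_t$ are parallel and orthogonal. For $u,v\in E_t$, the curvature $R(u,v)$ annihilates $E_{-t}$ and commutes with $J_0$, so it annihilates $E_t$. By de Rham's theorem the universal cover of $M$ has a Euclidean factor, and $\pi_1(M)$ is infinite.
\end{proof}

\begin{corollary}
Let $M$ be the moduli space of stable bundles of coprime rank and degree, with fixed determinant, on a curve of genus at least two. Let $J_s$ be the polarizations given by a smooth path in Teichm\"uller space, with $\dot J_0\neq0$. For every small $s\ne0$, the map $B^k_{J_0J_s}$ is unitary for at most finitely many $k$.
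\end{corollary}

\begin{proof}
The manifold $M$ is closed and simply connected, and the path is rigid \cite{Hi,AGL}.
\end{proof}

\subsection{Transitivity on closed surfaces}

\begin{theorem}\label{surf}
Let $J_s$ be a non-constant smooth path of polarizations of a closed surface $M$. Suppose that every triple on the path is projectively transitive to first order. Then $M$ is a torus $\R^2/\Lambda$ on which $\omega$ and all the $J_s$ are translation invariant.
\end{theorem}

Conversely, the pairing maps of such polarizations are unitary and transitive \cite{BMN}.

For $n=1$ we drop the indices. Thus $X=\p_q+Z\p_p$, $a=\p_pZ$, $C=XZ-X'W$, and
\begin{equation}\label{F1}
\F=\frac{5C^2}{24Y^3}-\frac{X^2Z-X'^2W+2(a+b)C}{8Y^2}+\frac{(a+b)^2+2Xa+2X'b}{8Y}.
\end{equation}
We take $Z=Z_s$ and $W=W_t=\overline{Z_t}$. Say that a function of $(s,t)$ has \emph{finite rank} if it is a finite sum of products $f(s)g(t)$. By theorem \ref{cocycle}, at each point of a chart the differential $d\F(Z_s,W_t)$ is a function of $s$ plus a function of $t$. In particular it has finite rank.

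We will exploit the poles of (\ref{F1}) at $Y=0$. The path never reaches this locus, but its Zariski closure does. For this we need two elementary lemmas.

\begin{lemma}\label{zar}
Let $f,g$ be maps from an interval $I$ to $\C^2$, with first components $Z_s$ and $W_t$, and suppose that $Z_s\neq W_t$ for all $s,t$. Let $R_1,\dots,R_e$ be polynomials such that each $R_j(f(s),g(t))/(Z_s-W_t)$ has finite rank. Then there are constructible sets $\mathcal Z\supset f(I)$ and $\mathcal W\supset g(I)$ such that all $R_j(z,w)$ vanish whenever $z\in\mathcal Z$ and $w\in\mathcal W$ have the same first coordinate.
\end{lemma}

\begin{proof}
Adjoin to $f$ and to $g$, as further coordinates, the functions of $s$ and of $t$ in the finite rank expansions. The hypothesis becomes a system of polynomial identities on a product of two sets. It persists on the product of their Zariski closures. Project these closures to $\C^2$.
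\end{proof}

We use this together with two standard facts about a constructible subset of $\C^2$. If it has infinitely many first coordinates, then it has all but finitely many. If it meets all but finitely many vertical lines in exactly one point, then away from finitely many such lines it is the graph of a rational function.

\begin{lemma}\label{baire}
Let $h(x,s)$ be smooth on $U\times I$. Suppose that for each $x$ the map $s\mapsto Z_s(x)$ is injective and $h(x,\cdot)$ is a rational function of $Z_s(x)$. After shrinking $U$, this rational function has coefficients smooth in $x$, and its poles are smooth functions of $x$, of constant orders.
\end{lemma}

\begin{proof}
Let $U_d$ be the set of $x$ at which the functions $Z^j$ and $hZ^j$ of $s$, for $0\le j\le d$, are linearly dependent. These sets are closed and cover $U$. By Baire's theorem there is a least $d$ for which $U_d$ has an interior point. On the interior of $U_d$, minus $U_{d-1}$, the linear relation is unique up to scale, so it can locally be chosen smooth. Finally, restrict to an open set on which the degree of the denominator, and then the number of its distinct roots, are maximal.
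\end{proof}

Let $\mathcal O=\{(x,s):\dot J_s(x)\ne0\}$. The local structure of the path is as follows.

\begin{proposition}\label{riccati}
Assume the hypotheses of theorem \ref{surf}. Near any point of $\mathcal O$ there are a real torsion-free connection $\nabla$ with $\nabla\omega=0$, and a complex $1$-form $\zeta=\alpha+i\beta$, both unique and independent of $s$, such that
\begin{equation}\label{ric1}
\nabla_uX\equiv\zeta(X)\,u\pmod X
\end{equation}
for all vectors $u$ and all frames $X$ of $T^{0,1}_{J_s}$. The Ricci tensor $r$ of $\nabla$ satisfies, for all vectors $v$,
\begin{align}
(\nabla_v\zeta)(v)+\zeta(v)^2+r(v,v)&=0,\label{ric2}\\
r&=\tfrac43\,\beta\otimes\beta&&\text{where }\beta\ne0,\label{ric3}\\
(\nabla_vr)(v,v)&=-\alpha(v)\,r(v,v)&&\text{on open sets where }\beta=0.\label{ric4}
\end{align}
\end{proposition}

\begin{proof}
Start with any small box $U\times I\subset\mathcal O$ on which $s\mapsto Z_s(x)$ is injective. In the first three steps we shrink $U$ freely.

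\smallskip
\emph{Step 1: the leading pole.} We have $XY=C-bY$. So $Y^3X\F$ equals $-\frac58C^3/Y$ plus a polynomial in the jets of $Z$ and $W$, and $C^3/Y$ has finite rank. Apply lemma \ref{zar} at each point to $f=(Z,XZ)$ and $g=(W,X'W)$, and then lemma \ref{baire}. We obtain one function $\Gamma(x,Z)$, rational in $Z$, with
\[
XZ=\Gamma(x,Z),\qquad X'W=\Gamma(x,W).
\]
Since $W_s=\overline{Z_s}$, it has real coefficients.

\smallskip
\emph{Step 2: the remaining pole.} Put $D=\p_q+Z\p_p+\Gamma\p_Z$ and $\delta=a-b$. Then
\begin{equation}\label{Xa}
X^2Z=D\Gamma,\qquad Xa=\Gamma_p+\Gamma_Z\,a-a^2,
\end{equation}
and similarly for $W$. Substitution in (\ref{F1}) gives
\[
\F=\frac{K(x,Z)-\delta^2/8}{Y}+\F_0,\qquad K=\tfrac38\big(\Gamma_p-\tfrac13D(\Gamma_Z)+\tfrac29\Gamma_Z^2\big),
\]
where $\F_0$ and its derivatives have finite rank. Modulo $Y$ times functions of finite rank,
\[
XY/Y\equiv\Gamma_Z-b,\qquad X\delta\equiv(\Gamma_Z-a-b)\delta .
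\]
Also $\p_pY=\delta$. Since $Y\p_p\F$ and $X\F$ have finite rank, so do $R_1/Y$ and $R_2/Y$, where
\[
R_1=\delta\big(K-\tfrac18\delta^2\big),\qquad
R_2=DK-\tfrac14(\Gamma_Z-a-b)\delta^2-(\Gamma_Z-b)\big(K-\tfrac18\delta^2\big).
\]
Fix $x$, clear denominators, and apply lemma \ref{zar} to $f=(Z,a)$ and $g=(W,b)$. For all but finitely many $Z$, any $(Z,a)\in\mathcal Z$ and $(Z,b)\in\mathcal W$ satisfy one of the following:
\begin{itemize}
\item[(i)] $a=b$ and $DK=(\Gamma_Z-a)K$;
\item[(ii)] $(a-b)^2=8K\ne0$ and $DK=2(\Gamma_Z-a-b)K$.
\end{itemize}

We claim that $a_s$ is a rational function of $Z_s$. If $K(x,\cdot)=0$, then (i) holds, so $a$ is determined by $Z$. Otherwise let $\tau_0=\Gamma_Z-DK/K$. If $b_t=\tau_0(W_t)$ for all but finitely many $t$, the claim follows by conjugation. If not, then for all but finitely many $Z$ there is $(Z,b)\in\mathcal W$ with $b\ne\tau_0(Z)$. For this $b$, alternative (ii) holds and determines $a$. This proves the claim.

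By lemma \ref{baire}, $a=\tau(x,Z)$ and $b=\bar\tau(x,W)$, where $\bar\tau$ has the conjugate coefficients. At each $x$, either (i) or (ii) holds for $\tau,\bar\tau$ as an identity of rational functions of $Z$.

\smallskip
\emph{Step 3: $\Gamma$ and $\tau$ are polynomials.} With $(x_1,x_2)=(q,p)$ we have $\p_{x_j}Z=\tau_j(x,Z)$, where $\tau_1=\Gamma-Z\tau$ and $\tau_2=\tau$. Moreover $\F=F(x,Z_s,W_t)$, with $F$ rational in $(Z,W)$. Put $H=\p_Z\p_WF$. The function $\p_s\p_t\F=H\dot Z_s\dot W_t$ does not depend on $x$, so
\[
\p_{x_j}H+\p_Z\big(\tau_j(Z)H\big)+\p_W\big(\bar\tau_j(W)H\big)=0,\qquad j=1,2 .
\]

Suppose that $(\Gamma,\tau)$, or equivalently $(\tau_1,\tau_2)$, has a pole of order $m\ge1$ at $Z=Z_0(x)$. If $H$ had a pole along $Z=Z_0$, then for some $j$ the middle term would have a pole of higher order than the other two. So $H$ is regular there, and the principal part of $F$ in $Z-Z_0$ does not depend on $W$. By (\ref{F1}) and (\ref{Xa}),
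\[
F=\frac{5\Gamma^2}{24Y^3}-\frac{D\Gamma+2\tau\Gamma}{8Y^2}+\frac{2\Gamma_p+2\Gamma_Z\tau-\tau^2}{8Y}+O\big((Z-Z_0)^{-m}\big).
\]
The functions $(Z_0-W)^{-j}$ of $W$, for $0\le j\le3$, are linearly independent. Hence each of the three numerators has a pole of order at most $m$.

By the first numerator, $\Gamma$ has a pole of order $l\le m/2$, so $\tau$ has a pole of order $m$. In the third, the leading term of $\tau^2$ must cancel against that of $2\Gamma_Z\tau$. This requires $l\ge1$ and $l+1=m$. So $l=1$ and $m=2$, with $\Gamma\sim c(Z-Z_0)^{-1}$ and $\tau\sim-2c(Z-Z_0)^{-2}$ for some $c\ne0$. The second numerator is then $\sim-5c^2(Z-Z_0)^{-3}$, a contradiction.

Thus $dZ$ is a polynomial in $Z$. The same argument applies in the chart $(p,-q)$, where $Z$ is replaced by $-1/Z$. So this polynomial has degree at most two.

\smallskip
\emph{Step 4: conclusion.} We have shown that $(\dot Z^{-1}\p_s)^3\,dZ=0$ on a dense subset of $\mathcal O$, hence on $\mathcal O$. So near every point of $\mathcal O$, $dZ$ is a quadratic polynomial in $Z$ whose coefficients are smooth and independent of $s$. The polynomial $\Gamma=\tau_1+Z\tau_2$ has degree at most three, and it is real by continuity.

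Let $\nabla$ be the torsion-free connection whose geodesic equations are
\[
\ddot q=-\tfrac13\Gamma_Z\,\dot q^2,\qquad\ddot p=\big(\Gamma-\tfrac13Z\Gamma_Z\big)\dot q^2,\qquad Z=\dot p/\dot q .
\]
It preserves $\omega$. The polynomial $\tau-\frac13\Gamma_Z$ has degree at most one, so it equals $\zeta(\p_q+Z\p_p)$ for a $1$-form $\zeta$. We find $\nabla_XX=\frac13\Gamma_ZX$ and $\nabla_{\p_p}X\equiv\zeta(X)\p_p$ modulo $X$. This is (\ref{ric1}). Conversely, (\ref{ric1}) determines $\Gamma$ and $\tau$, hence $\nabla$ and $\zeta$.

Computing $R(u,X)X$ modulo $X$ from (\ref{ric1}) gives (\ref{ric2}) for $v=X$. Since $X$ takes infinitely many directions, (\ref{ric2}) holds for all $v$. Comparison with (\ref{Xa}) shows that $K=-\frac38r(X,X)$. Finally $\tau-\bar\tau=2i\beta(X)$. So (ii) gives (\ref{ric3}) and (i) gives (\ref{ric4}), first on a dense set and then by continuity.
\end{proof}

\begin{proof}({\it of theorem \ref{surf}})
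Fix $s$ with $\dot J_s\not\equiv0$. Let $x_0$ be a maximum point of the norm $|\dot J_s|$, which is proportional to $|\dot Z|/\im Z$. Let $M_0$ be the component of $\{x:\dot J_s(x)\neq0\}$ containing $x_0$. By uniqueness, $\nabla$ and $\zeta$ are defined on all of $M_0$.

We first show that $\beta=0$. The form $dZ$ is a quadratic polynomial in $Z$ with real coefficients, plus $i\beta(X)(dp-Z\,dq)$. The real part preserves the Poincar\'e metric. At a point where $Z=i$ and $\beta=\beta_1dq+\beta_2dp$, the other part gives
\begin{equation}\label{speed}
d\log|\dot J_s|=\beta_2\,dq-\beta_1\,dp .
\end{equation}
In particular $\beta(x_0)=0$.

By (\ref{ric2}) there is a complex function $\rho=\rho'+i\rho''$ with
\begin{equation}\label{pro1}
\nabla_j\zeta_l=-\zeta_j\zeta_l-r_{jl}+\rho\,\omega_{jl},\qquad d\zeta=2\rho\,\omega .
\end{equation}
Let $\Xi$ be the real $1$-form $\Xi_l=\nabla_1r_{2l}-\nabla_2r_{1l}$. Differentiate (\ref{pro1}), using $R(u,v)w=r(v,w)u-r(u,w)v$, and then apply $d$. This gives
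\begin{equation}\label{pro2}
d\rho=-3\rho\,\zeta-\Xi,\qquad 6\rho^2\omega=3\,\Xi\wedge\zeta-d\,\Xi .
\end{equation}

We claim that $\rho''(x_0)=0$. If $\beta$ vanishes near $x_0$, this follows from $d\beta=2\rho''\omega$. Otherwise $x_0$ lies in the closure of $\{\beta\ne0\}$, so (\ref{ric3}) holds to infinite order at $x_0$. Together with (\ref{pro1}), this gives $\Xi=4\rho''\beta$ up to terms vanishing to second order at $x_0$. So at $x_0$ we have $\Xi=0$ and $d\,\Xi=8\rho''^2\omega$, and (\ref{pro2}) reads $6\rho^2+8\rho''^2=0$. Its real part is $6\rho'^2+2\rho''^2=0$, which proves the claim.

The imaginary parts of the first equations in (\ref{pro1}) and (\ref{pro2}) are
\[
\nabla\beta=-\alpha\otimes\beta-\beta\otimes\alpha+\rho''\omega,\qquad d\rho''=-3\rho''\alpha-3\rho'\beta .
\]
This is a homogeneous linear system for $(\beta,\rho'')$, and its solution vanishes at $x_0$. Hence $\beta=0$ on $M_0$. By (\ref{speed}), $|\dot J_s|$ is constant on $M_0$. So $M_0$ is closed, and $M_0=M$.

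Next we show that $\alpha=0$. The real connection
\[
\nabla^0_uv=\nabla_uv-\alpha(v)u+\tfrac12\alpha(u)v
\]
preserves $\omega$. By (\ref{ric1}) it preserves $J_t$ for all $t$ near $s$, and hence it preserves $\dot J_s$. On a cover of degree at most two, the unit eigenvectors of $\dot J_s$ therefore give a $\nabla^0$-parallel frame.

Let $v$ be any $\nabla^0$-parallel vector field on this cover, and put $f=\alpha(v)$. Then $\nabla_vv=\frac12fv$ and $\dv v=\frac32f$. From (\ref{ric4}) and (\ref{ric2}),
\[
v\big(r(v,v)\big)=0,\qquad v(f)=-r(v,v)-\tfrac12f^2 .
\]
Along each orbit of $v$, the function $f$ is thus a bounded solution on $\R$ of an equation $f'=c-\frac12f^2$ with $c$ constant. Such solutions are non-decreasing, so $v(f)\ge0$. But
\[
0=\int\dv(fv)\,\omega=\int\big(v(f)+\tfrac32f^2\big)\,\omega .
\]
Hence $f=0$ for all such $v$, and $\alpha=0$.

So $\nabla=\nabla^0$ is flat and torsion-free, and it is the Levi-Civita connection of $J_t$ for all $t$ near $s$. The $s$-derivative of the Levi-Civita connection of $J_s$ therefore vanishes when $\dot J_s\not\equiv0$. It obviously vanishes when $\dot J_s\equiv0$. Thus all the $J_s$ share one flat Levi-Civita connection. A closed oriented flat surface is a torus, and its parallel tensors are translation invariant.
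\end{proof}

One of the original uses of the BKS pairing is to quantize a Hamiltonian flow $\varphi_s$ which does not preserve the polarization, by means of the operators $U^k_s=B^k_{J,\varphi_s^*J}\circ\varphi_s^*$ on $\Hq^k_J$ (see \cite{Wo}). On closed surfaces, this gives a one-parameter group only when the pairing is not needed.

\begin{corollary}
Let $\varphi_s$ be the flow of an autonomous Hamiltonian on a closed surface. If, for infinitely many $k$, the operator $U^k_sU^k_t$ is a multiple of $U^k_{s+t}$ for all $s,t$, then $\varphi_s$ preserves $J$.
\end{corollary}

\begin{proof}
Put $J_s=\varphi_s^*J$. The pairing is natural under pull-back, so $U_sU_t=B_{0,s}B_{s,s+t}\,\varphi_{s+t}^*$, and all triples on the path are transitive up to scale. If the path were not constant, theorem \ref{surf} would make $\dot J_0$ a non-zero constant tensor on a flat torus. But $\dot J_0$ is a Lie derivative of the constant tensor $J$, so its mean value is zero.
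\end{proof}

\end{document}
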